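\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Text}[1]{\text{\textnormal{#1}}}

\title{On computer-free proofs of some Tur\'an densities of 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falgas-Ravry and Vaughan determined six Tur\'an densities of 3-graphs by
computer-assisted flag algebra calculations. We give complete elementary
proofs of the two which involve induced subgraphs:
\[\pi(F_{3,2}, \Text{ induced } K_4^-)=3/8 \ \ \text{and}\]
\[\pi(K_5, \Text{ 5-set spanning 8 edges})=3/4.\]
We also reprove a recent strengthening of the first equality due to Chen, Qi,
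Yang and Zhao. We do not recover the other four values of Falgas-Ravry and
Vaughan, for which our arguments give only weaker upper bounds.
\end{abstract}

\section{Introduction}

Many of the known Tur\'an densities of 3-graphs rest on Razborov's flag algebra
calculus~\cite{Razborov1}. The proofs typically consist of large positive
semi-definite matrices, found and checked by computer. In this way Falgas-Ravry
and Vaughan~\cite{FV} proved four equalities for 3-graphs with independent
neighbourhoods,
\begin{equation}\label{first}
\begin{gathered}
\pi(K_4^-, C_5, F_{3,2})=12/49, \qquad \pi(K_4^-, F_{3,2})=5/18,\\
\pi(J_4, F_{3,2})=\pi(J_5, F_{3,2})=3/8,
\end{gathered}
\end{equation}
and two in which induced subgraphs are forbidden,
\begin{equation}\label{second}
\pi(F_{3,2}, \Text{ induced } K_4^-)=3/8, \qquad
\pi(K_5, \Text{ 5-set spanning 8 edges})=3/4.
\end{equation}
The last of these is a counterpart to Razborov's theorem~\cite{Razborov2} on
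$K_4$-free 3-graphs with no 4-set spanning exactly one edge, and
in~\cite{FV} a direct combinatorial proof of it is requested. We know of no
earlier computer-free proof of any of the six equalities.

In this paper we prove both equalities in~\eqref{second} at full strength. The
first takes a few lines and the second about two pages. The only outside result
that either proof uses is Mantel's theorem.

\emph{We fall short of proving~\eqref{first}}, which is the leading group of
results in~\cite{FV}. The best upper bounds we obtain for those four densities
are $0.302$, $1/3$, $5/12$ and $7/16$ respectively.

Our method is to choose a small set of vertices whose codegrees are extremal,
and then to add up degrees in or near this set. Several ingredients are old.
Starting from a largest neighbourhood is the classical approach to Mantel's
theorem. As we recall it, the proof of $\pi(F_{3,2})=4/9$ by F\"uredi, Pikhurko
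and Simonovits~\cite{FPS} also works with a largest joint neighbourhood, so we
claim no novelty for that choice. Studying the links of a few vertices as a
multigraph goes back to de Caen and F\"uredi~\cite{deCaenFuredi} and to Mubayi
and R\"odl~\cite{MubayiRodl}. Choosing an edge with large codegree sum is an
idea of de Caen~\cite{deCaen}. The lower bound constructions for~\eqref{second}
are those used in~\cite{FV}.

Section 2 fixes notation and proves two lemmas on extremal choices. Section 3.1
applies the first lemma to 3-graphs with independent neighbourhoods, and Section
3.2 applies the second to the $K_5$ problem. Section 4 explains what is missing
from a proof of~\eqref{first}.

\section{Extremal choices}

\subsection{Notation and standard facts}

Let $G$ be a 3-graph on $n$ vertices. We write $\deg(x)$ for the number of edges
containing $x$, and $\delta(G)$ for the minimum degree. The \emph{link} $G_x$ is
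the 2-graph with edges $\{yz: xyz\in E(G)\}$. The \emph{joint neighbourhood} of
$x$ and $y$ is $\Gamma(x,y)=\{z: xyz\in E(G)\}$. We put
$d(x,y)=|\Gamma(x,y)|/n$, with $d(x,x)=0$. The \emph{codegree sum} $\sigma(S)$
of a vertex set $S$ is the sum of $d(x,y)$ over the unordered pairs of $S$. A
set is \emph{independent} if it contains no edge.

The complete 3-graph on $t$ vertices is $K_t$, and $K_4^-$ is $K_4$ with one
edge removed. Further,
\[F_{3,2}=\{123,124,125,345\}, \qquad C_5=\{123,234,345,451,512\}.\]
Thus $G$ is $F_{3,2}$-free exactly when all its joint neighbourhoods are
independent. The 3-graph $J_t$ is defined so that $G$ is $J_t$-free exactly when
no link of $G$ contains a clique on $t$ vertices. The \emph{Tur\'an density}
$\pi$ of a list of forbidden configurations is the limit of the maximum of
$|E(G)|/\binom n3$ over $n$-vertex 3-graphs avoiding them.

All our classes of 3-graphs are closed under deleting vertices. If every
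$n$-vertex member of such a class has a vertex of degree at most
$(c+o(1))n^2/2$, then deleting such vertices one at a time shows that every
member has at most $(c+o(1))\binom n3$ edges. The same holds with `at least' in
place of `at most'. So it will always be enough to find one vertex of suitable
degree.

We use two facts about a 2-graph with $m$ vertices and $e$ edges. If it has no
clique on $t$ vertices then $e\le \frac{t-2}{t-1}\cdot\frac{m^2}{2}$; this is
Tur\'an's theorem, and the case $t=3$ is Mantel's theorem. It always has at
least $e(4e-m^2)/(3m)$ triangles~\cite{NordhausStewart}.

\subsection{A largest joint neighbourhood}

\begin{lemma}\label{largest}
Let $G$ be an $F_{3,2}$-free 3-graph on $n$ vertices with at least one edge. Let
$A$ be a joint neighbourhood of maximum size $m$, and let $e_i$ be the number of
edges with exactly $i$ vertices in $A$. Then
\[\delta(G)\le \frac{m(n-m)}{2}+\frac{e_2}{m}.\]
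\end{lemma}

\begin{proof}
An edge which meets both $A$ and its complement contains exactly two pairs $ux$
with $u\in A$ and $x\notin A$. Each of these $m(n-m)$ pairs lies in at most $m$
edges, so $2e_1+2e_2\le m^2(n-m)$. As $A$ is independent,
\[m\,\delta(G)\le\sum_{u\in A}\deg(u)=e_1+2e_2\le \frac{m^2(n-m)}{2}+e_2.
\qedhere\]
\end{proof}

Note that $e_2$ is the total number of edges in the 2-graphs $G_x[A]$ with
$x\notin A$.

\subsection{An independent 4-set with small codegrees}

\begin{lemma}\label{greedy}
If $n$ is large, then every 3-graph on $n$ vertices with maximum degree at most
$n^2/8$ has an independent 4-set $Q$ with $\sigma(Q)\le 1.71$.
\end{lemma}

\begin{proof}
We choose $Q$ greedily. For each $x$, the average of $d(x,v)$ over all vertices
$v$ is $2\deg(x)/n^2\le 1/4$. Choose distinct $a,b$ minimising $p=d(a,b)$, so
that $p\le 1/4+o(1)$. Then choose $c\notin\Gamma(a,b)\cup\{a,b\}$ minimising
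$d(a,c)+d(b,c)$. Put
\[s=\sigma(\{a,b,c\}), \qquad M(v)=d(a,v)+d(b,v)+d(c,v).\]
The average of $M$ is at most $3/4$. Every $v\notin\{a,b,c\}$ has $M(v)\ge 3p$.
If also $v\notin\Gamma(a,b)$, then $M(v)\ge(s-p)+p=s$. Hence
\[3p^2+(1-p)s\le 3/4+o(1).\]
Since $3p^2+\frac56(1-p)\ge\frac{335}{432}>\frac34$ for all $p$, we have
$s<5/6$.

Put $t=1-s>1/6$. At least $tn-3$ vertices lie outside
$\{a,b,c\}\cup\Gamma(a,b)\cup\Gamma(a,c)\cup\Gamma(b,c)$. Among them choose $z$
minimising $M(z)$. The set $Q=\{a,b,c,z\}$ is independent, and the last
inequality improves to
\[3p^2+(1-p)s+t\,(M(z)-s)\le 3/4+o(1).\]
As $ps-3p^2\le s^2/12$, it follows that
\[\sigma(Q)=s+M(z)\le 2s+\frac{3/4-s+s^2/12}{t}+o(1)
=\frac{17}{6}-\frac{23t}{12}-\frac{1}{6t}+o(1).\]
By the AM--GM inequality this is at most $17/6-\sqrt{23/18}+o(1)<1.71$.
\end{proof}

\section{Results}

\subsection{3-graphs with independent neighbourhoods}

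\begin{theorem}[Falgas-Ravry, Vaughan~\cite{FV}]\label{inducedthm}
\[\pi(F_{3,2}, \Text{ induced } K_4^-)=3/8.\]
\end{theorem}

\begin{proof}
For the upper bound, take $A$ as in Lemma~\ref{largest}. Since $A$ is
independent, a triangle in $G_x[A]$ would form an induced $K_4^-$ together with
$x$. So Mantel's theorem gives $e_2\le(n-m)m^2/4$, and
\[\delta(G)\le\frac34\,m(n-m)\le\frac38\cdot\frac{n^2}{2}.\]

For the lower bound, split the vertices into four nearly equal parts and take
all triples which meet three different parts. This 3-graph has density
$3/8+o(1)$. Each joint neighbourhood is empty or a union of two parts, and so is
independent. Each 4-set spans $0$, $2$ or $4$ edges.
\end{proof}

The same proof tolerates a few triangles. This gives a stronger theorem, which
was first proved with flag algebras. Here $\overline{F_{3,2}}$ denotes the
complement $\{134,135,145,234,235,245\}$ of $F_{3,2}$.

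\begin{theorem}[Chen, Qi, Yang, Zhao~\cite{CQYZ}]\label{cqyz}
\[\pi(F_{3,2}, \Text{ induced } \overline{F_{3,2}})=3/8.\]
\end{theorem}

\begin{proof}
In the construction above every 5-set spans $0$, $3$, $4$ or $7$ edges, which
gives the lower bound.

For the upper bound, take $A$ as in Lemma~\ref{largest}. Suppose that
$u,v,w\in A$ form a triangle in two different links $G_x$ and $G_y$. If $xyu$
were an edge, then $\Gamma(x,u)$ would contain the edge $vwy$. So $xyu$ is not
an edge, and likewise neither is $xyv$ or $xyw$. As $uvw$ is not an edge, these
five vertices induce $\overline{F_{3,2}}$, a contradiction.

The graphs $G_x[A]$ therefore contain at most $\binom m3$ triangles in total. A
2-graph on $m$ vertices with $m^2/4+k$ edges, $k\ge0$, has at least $km/3$
triangles. Hence $e_2\le(n-m)m^2/4+m^2/2$, and Lemma~\ref{largest} gives
$\delta(G)\le 3n^2/16+n/2$.
\end{proof}

The next two propositions record what we can prove towards~\eqref{first}. They
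do not reach the values there.

\begin{proposition}\label{jt}
For every $t\ge3$,
\[\pi(J_t,F_{3,2})\le\frac{2t-3}{4t-4}.\]
In particular $\pi(J_4,F_{3,2})\le 5/12$ and $\pi(J_5,F_{3,2})\le 7/16$.
\end{proposition}

\begin{proof}
In Lemma~\ref{largest}, Tur\'an's theorem gives
$e_2\le\frac{t-2}{t-1}(n-m)m^2/2$. Thus
$\delta(G)\le\frac{2t-3}{t-1}\,m(n-m)/2$, and $m(n-m)\le n^2/4$.
\end{proof}

\begin{proposition}\label{cfive}
\[\pi(K_4^-,F_{3,2})\le\frac13 \ \ \text{and} \ \
\pi(K_4^-,C_5,F_{3,2})\le\frac{\sqrt{105}-3}{24}<0.302.\]
\end{proposition}

\begin{proof}
Let $G$ be $K_4^-$-free with $\delta(G)=\rho n^2/2>0$. Summing over all edges
and applying the Cauchy--Schwarz inequality, we find an edge $abc$ with
$s=\sigma(\{a,b,c\})\ge3\rho$. The sets $A=\Gamma(b,c)$, $B=\Gamma(a,c)$ and
$C=\Gamma(a,b)$ are disjoint, so $s\le1$. This is de Caen's bound
$\rho\le1/3$~\cite{deCaen}.

Now suppose that $G$ is also $C_5$-free and $F_{3,2}$-free. Consider a pair $uv$
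disjoint from $abc$. It lies in at most two of the links $G_a,G_b,G_c$, since
$\Gamma(u,v)$ is independent.

If $u,v\in A$, then $uv$ lies in none of them: $uva$ would be an edge inside
$A$, and $uvb$ or $uvc$ would create a $K_4^-$. If $u\in A$ and $v\in B$, then
$uv$ lies in at most one of them. Indeed, lying in $G_c$ and another link
creates a $K_4^-$, while lying in $G_a$ and $G_b$ creates the 5-cycle $acbuv$.
The same holds with $A,B,C$ permuted. Adding the degrees of $a$, $b$ and $c$
gives
\[3\rho\le 2(1-s^2)+\tfrac23s^2+o(1)\le 2-12\rho^2+o(1),\]
and the second bound follows.
\end{proof}

\subsection{Forbidding $K_5$ and 5-sets with eight edges}

\begin{theorem}[Falgas-Ravry, Vaughan~\cite{FV}]\label{kfive}
\[\pi(K_5, \Text{ 5-set spanning 8 edges})=3/4.\]
\end{theorem}

\begin{proof}
For the lower bound, split the vertices into two nearly equal parts and take all
triples which meet both. The density is $3/4+o(1)$, and each 5-set spans $0$,
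$6$ or $9$ edges.

For the upper bound we pass to the complement. Let $H$ be a 3-graph on $n$
vertices in which \emph{no 5-set spans exactly $0$ or exactly $2$ edges}. We
must show that $H$ has a vertex of degree at least $(1-o(1))n^2/8$. We may
assume that $n$ is large and that all degrees are at most $n^2/8$.

Choose an independent 4-set $Q=\{1,2,3,4\}$ with $\sigma(Q)$ as small as
possible. By Lemma~\ref{greedy}, such a set exists and $\sigma(Q)\le1.71$. For
distinct $u,v\notin Q$ put
\[\Lambda(u,v)=\Gamma(u,v)\cap Q, \qquad \lambda(u,v)=|\Lambda(u,v)|,\]
and put $\Lambda(u,u)=\emptyset$. Expectations are taken over $u$ and $v$ chosen
independently and uniformly from outside $Q$. Since
$\E\lambda\le 2\sum_{i\in Q}\deg(i)/(n-4)^2$, it suffices to prove that
\begin{equation}\label{goal}
\E\lambda\ge 1-o(1).
\end{equation}

The \emph{trace} of $v\notin Q$ is the 2-graph $T_v=H_v[Q]$. Its number of edges
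$e(v)$ is the number of edges spanned by $Q\cup\{v\}$, so it is neither $0$ nor
$2$. Call $v$ \emph{light} if $e(v)=1$ and \emph{heavy} if $e(v)\ge3$. Among the
vertices outside $Q$, let
\begin{itemize}
\item $x_f$ be the proportion whose trace is the single pair $f$;
\item $\ell=\sum_f x_f$ be the proportion which are light, and $h=1-\ell$;
\item $y$ be the proportion with $e(v)=3$.
\end{itemize}
For a pair $f\subset Q$ write $\bar f=Q\setminus f$. We have
\[\ell+3y+4(h-y)\le\E e(v)=\frac{n}{n-4}\,\sigma(Q)\le\frac74,\]
and therefore
\begin{equation}\label{ybound}
y\ge 3h-3/4.
\end{equation}

Let $c_i(v)$ be the number of edges of $T_v$ which avoid $i$, and call
$(c_1(v),\dots,c_4(v))$ the \emph{profile} of $v$. For distinct $u,v\notin Q$,
counting the edges in the 5-set $(Q\setminus\{i\})\cup\{u,v\}$ gives
\begin{equation}\label{rule}
c_i(u)+c_i(v)+|\Lambda(u,v)\setminus\{i\}|\notin\{0,2\}
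\quad\text{for all } i\in Q.
\end{equation}
The single pair $12$ has profile $(0,0,1,1)$. Up to order, the traces with three
or four edges have the following profiles.
\begin{center}
\begin{tabular}{ccc|cc}
star & path & triangle & 4-cycle & triangle with pendant edge\\ \hline
$(0,2,2,2)$ & $(1,1,2,2)$ & $(1,1,1,3)$ & $(2,2,2,2)$ & $(1,2,2,3)$
\end{tabular}
\end{center}

We begin with two light vertices.

\begin{claim}\label{lightlight}
If $u\ne v$ are light, with traces $f$ and $f'$, then
$|\Lambda(u,v)\cap f|\ge|f\cap f'|$.
\end{claim}

Write $\Lambda=\Lambda(u,v)$. By symmetry we may take $f=12$ and
$f'\in\{12,13\}$.

Suppose $f'=12$. By~\eqref{rule}, both $|\Lambda\setminus\{1\}|$ and
$|\Lambda\setminus\{2\}|$ are odd, so $\Lambda$ contains both or neither of $1$
and $2$. If it contains neither, then $\Lambda=\{j\}$ with $j\in\{3,4\}$,
and~\eqref{rule} fails for $i=j$.

Suppose $f'=13$ and $\Lambda$ misses $\{1,2\}$. Then~\eqref{rule} for $i=1$
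gives $|\Lambda|=1$, so~\eqref{rule} fails for $i=2$. This proves the claim.

\medskip
Next we use the minimality of $Q$. Let $k_f(v)$ be the sum of the degrees in
$T_v$ of the two vertices of $f$. Thus $k_{12}=c_3+c_4$, and in general
$k_f+k_{\bar f}=2e$ and $k_f\ge e-1$.

\begin{claim}\label{exchange}
If $u$ is light with trace $f$, then
\[\E_v\lambda(u,v)\ge \ell+x_f-x_{\bar f}
+\tfrac12\E_v\big[k_f(v)\mathbf 1_{v\Text{ heavy}}\big]-O(1/n).\]
\end{claim}

For each $i\in f$, the set $(Q\setminus\{i\})\cup\{u\}$ is independent, so its
codegree sum is at least $\sigma(Q)$. That is,
$\sum_{j\in Q\setminus\{i\}}d(u,j)\ge\sum_{j\in Q\setminus\{i\}}d(i,j)$, or
\[\E_v|\Lambda(u,v)\setminus\{i\}|\ge\E_v\deg_{T_v}(i)-O(1/n).\]
Adding this for the two vertices $i\in f$, we obtain
\[2\E_v\lambda(u,v)\ge\E_v\big[k_f(v)+|\Lambda(u,v)\cap f|\big]-O(1/n).\]
If $v\neq u$ is light with trace $f'$, then $k_f(v)=|f\cap f'|$, so by
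Claim~\ref{lightlight} the bracket is at least $2|f\cap f'|$. Since
$\sum_{f'}x_{f'}|f\cap f'|=\ell+x_f-x_{\bar f}$, the claim follows.

\medskip
We now consider a heavy vertex $v$ together with a light one. Let $\nu_f(v)$ be
the least size of a set $\Lambda\subseteq Q$ which satisfies~\eqref{rule} when
$c(u)$ is the profile of the single pair $f$. Then $\lambda(u,v)\ge\nu_f(v)$ for
every $u$ with trace $f$. Put $g_f(v)=k_f(v)/2+\nu_f(v)$.

\begin{claim}\label{lightheavy}
If $v$ is heavy, then $g_f(v)\ge2$ and $g_f(v)+g_{\bar f}(v)\ge5$ for every $f$.
\end{claim}

Both statements follow from $k_f\ge e-1$ and $k_f+k_{\bar f}=2e$ if $e\ge5$, or
if $\nu_f$ and $\nu_{\bar f}$ are both positive. So suppose that $e\in\{3,4\}$
and, say, $\nu_{12}=0$. We show that $g_{12}=2$ and $g_{34}\ge3$.

By~\eqref{rule} with $\Lambda=\emptyset$, the numbers $c_1$ and $c_2$ are odd,
and neither $c_3$ nor $c_4$ equals $1$. From the table, $c_3=c_4=2$, so
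$g_{12}=2$. Moreover $\{c_1,c_2\}$ is $\{1\}$ or $\{1,3\}$. Adding the profile
$(1,1,0,0)$ of the pair $34$ to that of $v$ gives $(2,2,2,2)$ in the first case,
so $\Lambda\setminus\{i\}\neq\emptyset$ for all $i$. Then $\nu_{34}\ge2$ and
$k_{34}=2$. In the second case the third coordinate of the sum is $2$, so
$\nu_{34}\ge1$, and $k_{34}=4$. Either way $g_{34}\ge3$, as required.

\medskip
Our last claim concerns two heavy vertices.

\begin{claim}\label{heavyheavy}
$\E\big[\lambda(u,v)\mathbf 1_{u,v\Text{ heavy}}\big]\ge y^2/2-O(1/n)$.
\end{claim}

On the vertices with $e=3$, join distinct $u$ and $v$ if $\lambda(u,v)=0$. By
Mantel's theorem it is enough to show that this graph has no triangle.
By~\eqref{rule}, joined vertices have disjoint sets $I(v)=\{i:c_i(v)=1\}$. The
size of $I(v)$ is $0$, $2$ or $3$ when $T_v$ is a star, a path or a triangle
respectively.

Among three pairwise joined vertices, one must therefore have a star as its
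trace, say with centre $1$. By~\eqref{rule}, the other two have $c_1$ odd, so
their traces are not stars. Their sets $I$ are disjoint, so both traces are
paths. But then both have $c_1=1$, contradicting disjointness. This proves the
claim.

\medskip
It remains to add up. Let $\eta_1,\eta_2,\eta_3$ be the values of
$|x_f-x_{\bar f}|$ for the three ways of splitting $Q$ into two pairs. We have
$\sum_f x_f(x_f-x_{\bar f})=\sum_j\eta_j^2$. For each heavy $v$,
Claim~\ref{lightheavy} gives
\[x_fg_f(v)+x_{\bar f}g_{\bar f}(v)\ge
\tfrac52(x_f+x_{\bar f})-\tfrac12|x_f-x_{\bar f}|.\]
Split $\E\lambda$ into three parts. When $u$ is light, use
Claim~\ref{exchange}. When $u$ is heavy and $v$ is light with trace $f$, use
$\lambda(u,v)\ge\nu_f(u)$. When both are heavy, use Claim~\ref{heavyheavy}. This
yields
\begin{align*}
\E\lambda+O(1/n)
&\ge \ell^2+\sum_j\eta_j^2
 +\E_v\Big[\mathbf 1_{v\Text{ heavy}}\sum_f x_fg_f(v)\Big]+\frac{y^2}{2}\\
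&\ge \ell^2+\frac52h\ell+\sum_j\Big(\eta_j^2-\frac{h\eta_j}{2}\Big)
 +\frac{y^2}{2}\\
&\ge 1+\frac h2-\frac{27}{16}h^2+\frac{y^2}{2},
\end{align*}
where the last step uses $\ell=1-h$ and $\eta^2-h\eta/2\ge-h^2/16$.

If $h\le1/4$, then $h/2\ge27h^2/16$, and~\eqref{goal} follows. If $h>1/4$, then
by~\eqref{ybound} the last line is at least
\[1+\frac{45}{16}h^2-\frac74h+\frac{9}{32}.\]
The quadratic following the $1$ has discriminant $-13/128$, so it is positive.
Thus~\eqref{goal} holds in this case too.
\end{proof}

\section{Concluding remarks}

\subsection{Where the method stops}

Lemma~\ref{largest} gives the bound $3/8$ whenever the graphs $G_x[A]$ have
average edge density at most $1/2$. Forbidding $J_4$ or $J_5$ only guarantees
$2/3$ or $3/4$. To reach $3/8$ in these cases along the same lines, one would
have to show that any excess over $1/2$ is paid for by pairs $ux$ with
$|\Gamma(u,x)|<m$. We have not been able to do so.

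Such an argument must use the fact that $t$ is small. Divide $2n/3$ vertices
into $t-1$ equal classes, and take all triples formed by two vertices from
different classes and one of the remaining $n/3$ vertices. This 3-graph is
$F_{3,2}$-free and $J_t$-free. Its density tends to
$\frac49\cdot\frac{t-2}{t-1}$, which exceeds $3/8$ for $t\ge8$.

\begin{question}
Can the equalities in~\eqref{first} be proved without a computer?
\end{question}

\subsection{Summary of results}

\begin{center}
\begin{tabular}{llll}
\hline
Forbidden graphs & Value of $\pi$ & Proved here & Where\\ \hline
$F_{3,2}$, induced $K_4^-$ & $3/8$~\cite{FV} & $\pi=3/8$
 & Theorem~\ref{inducedthm}\\
$F_{3,2}$, induced $\overline{F_{3,2}}$ & $3/8$~\cite{CQYZ} & $\pi=3/8$
 & Theorem~\ref{cqyz}\\
$K_5$, 5-set spanning 8 edges & $3/4$~\cite{FV} & $\pi=3/4$
 & Theorem~\ref{kfive}\\
$J_4$, $F_{3,2}$ & $3/8$~\cite{FV} & only $\pi\le5/12$
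 & Proposition~\ref{jt}\\
$J_5$, $F_{3,2}$ & $3/8$~\cite{FV} & only $\pi\le7/16$
 & Proposition~\ref{jt}\\
$K_4^-$, $F_{3,2}$ & $5/18$~\cite{FV} & only $\pi\le1/3$~\cite{deCaen}
 & Proposition~\ref{cfive}\\
$K_4^-$, $C_5$, $F_{3,2}$ & $12/49$~\cite{FV} & only $\pi<0.302$
 & Proposition~\ref{cfive}\\ \hline
\end{tabular}
\end{center}

\end{document}
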